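\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hact}{\mathcal H_{\mathrm{act}}}
\newcommand{\Bfour}{\mathcal B_4}
\newcommand{\Bshort}{\mathcal B_{\le4}}

\title{Random Tur\'an numbers of linear four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Yepremyan conjectured that the largest subgraph of the random
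\(r\)-uniform hypergraph \(G^r_{n,p}\) with no linear cycle of length
\(2\ell\) is given, up to a factor \(n^{o(1)}\), by a star or by the
deletion method. This is known for \(r\ge4\). We disprove the conjecture
for \(r=3\) and \(\ell=2\): at \(p=n^{-2/3}\), where it predicts
\(n^{4/3+o(1)}\) edges, there is a subgraph of girth at least five with
\(\Omega(n^{15/11})\) edges. The proof applies
the deletion method inside a host built from an algebraic
code. We also show that the threshold for a star to be asymptotically
optimal in this problem is \(p=n^{-5/8}\). Finally, for every \(r\ge3\),
we find the order of magnitude of the largest subgraph of \(G^r_{n,p}\)
of girth at least five at two intermediate densities.
\end{abstract}

\section{Introduction}\label{sec:intro}

For an \(r\)-uniform hypergraph (an \emph{\(r\)-graph}) \(G\) and a family
\(\mathcal F\) of \(r\)-graphs, let \(\ex(G,\mathcal F)\) be the largest
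number of edges in an \(\mathcal F\)-free subgraph of \(G\). The random
Tur\'an problem asks for the typical value of this quantity when
\(G=G^r_{n,p}\), the random \(r\)-graph on \([n]\) that contains each
\(r\)-set independently with probability \(p\). For a forbidden
hypergraph that is not \(r\)-partite, Conlon and Gowers~\cite{cg} and
Schacht~\cite{schacht} reduced it to the classical Tur\'an problem. Much
less is known in the \(r\)-partite case. There the main tool for upper
bounds is the container method of Balogh, Morris and Samotij~\cite{bms}
and Saxton and Thomason~\cite{st}, combined with balanced supersaturation
as in the work of Morris and Saxton~\cite{ms}.

Four-cycles present a particular difficulty, because they can cluster on
pairs of vertices with many common neighbours.
Yang~\cite{yangc4,yang} recently introduced a technique for handling such
clusters, called \emph{deferral}, and used it to count \(C_4\)-free graphs
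and Sidon sets with the correct constant in the exponent. The forbidden
configurations are divided into \emph{active} ones, which are well spread
and are given to the container lemma, and \emph{deferred} ones, which
overlap heavily. The deferred configurations are later replaced by a
simpler rule: at most one element may be taken from each of a family of
small parts.

Our lower bounds involve a similar division. We design a
host hypergraph with very few active cycles and remove these by the
deletion method. The deferred cycles are far too numerous to be removed
one at a time, but the rule for the small parts excludes all of them at
the cost of a constant factor (Theorem~\ref{thm:deferred}).

This disproves a conjecture of Mubayi and Yepremyan
(Theorem~\ref{thm:lower}). Together with upper bounds, it also locates the
threshold at which stars become optimal (Corollary~\ref{cor:threshold})
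and gives tight bounds for hypergraphs of girth five
(Theorem~\ref{thm:girth}). Section~\ref{sec:tools} contains the two
general tools. The lower bounds are proved in Section~\ref{sec:lower} and
the upper bounds in Section~\ref{sec:upper}; either section can be read
without the other. Section~\ref{sec:further} describes what remains open.

An event holds \emph{a.a.s.} if its probability tends to one as
\(n\to\infty\), and \(x\ll y\) means \(x=o(y)\). Logarithms are natural,
and rounding is ignored where it plays no role.

\subsection{Linear cycles}

The \emph{linear cycle} \(C^r_j\) is obtained from the graph cycle \(C_j\)
by adding \(r-2\) new vertices to each edge. There are two simple ways to
find a large \(C^r_{2\ell}\)-free subgraph of \(G^r_{n,p}\). One is to take
a star, that is, all edges through one vertex. The other is to sparsify at
random until there are fewer cycles than edges, and then delete an edge
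from each cycle. Mubayi and Yepremyan~\cite{my1} conjectured that one of
these is always essentially optimal: for \(r\ge3\), \(\ell\ge2\) and
\(p\ge n^{1-r+1/(2\ell-1)}\), a.a.s.
\begin{equation}\label{eq:conjecture}
  \ex(G^r_{n,p},C^r_{2\ell})
  =\max\bigl\{pn^{r-1},\,n^{1+1/(2\ell-1)}\bigr\}\,n^{o(1)}.
\end{equation}
For \(r\ge4\) this was proved independently by Mubayi and
Yepremyan~\cite{my2} and by Nie~\cite{nie}; see Nie and Spiro~\cite{ns}
for extensions to other hypergraphs. The case \(r=3\) was left open for
every \(\ell\). For \(C^3_4\), Nie~\cite{nie} proved that a.a.s.
\begin{equation}\label{eq:nie}
  \ex(G^3_{n,p},C^3_4)\le
  \max\bigl\{pn^2,\,p^{1/5}n^{3/2},\,n^{4/3}\bigr\}\,n^{o(1)},
\end{equation}
which gives~\eqref{eq:conjecture} except when \(n^{-5/6}<p<n^{-5/8}\). We
show that the conjecture fails inside this interval. The notion of girth
is recalled in Section~\ref{sec:intro-girth}; a \(3\)-graph of girth at
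least five contains no \(C^3_4\).

\begin{theorem}\label{thm:lower}
If \(n^{-2}\ll p\le n^{-5/8}\), then a.a.s.\ \(G^3_{n,p}\) has a subgraph
of girth at least five with \(\Omega(p^{3/11}n^{17/11})\) edges. In
particular, a.a.s.
\[
  \ex(G^3_{n,p},C^3_4)=\Omega\bigl(p^{3/11}n^{17/11}\bigr).
\]
\end{theorem}

For \(p=n^{-a}\) with \(5/8<a<7/9\), this exceeds~\eqref{eq:conjecture} by
a power of \(n\). For example, at \(a=2/3\) the conjectured exponent is
\(4/3\), Theorem~\ref{thm:lower} gives \(15/11=1.3636\ldots\), and the
upper bound~\eqref{eq:nie} is \(41/30=1.3666\ldots\).

We also remove the factor \(n^{o(1)}\) from the first two terms
of~\eqref{eq:nie}, and find the leading constant when the first term
dominates.

\begin{theorem}\label{thm:upper}
For every \(p=p(n)\in(0,1]\), a.a.s.
\[
  \ex(G^3_{n,p},C^3_4)=O\bigl(pn^2+p^{1/5}n^{3/2}+n^{4/3}(\log n)^2\bigr).
\]
If \(p\gg n^{-5/8}\), then a.a.s.\
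\(\ex(G^3_{n,p},C^3_4)=(1+o(1))p\binom n2\).
\end{theorem}

For \(p=1\), the last statement is the asymptotic form of a theorem of
Kostochka, Mubayi and Verstra\"ete~\cite{kmv1}. Since
\(p^{3/11}n^{17/11}=pn^2(pn^{5/8})^{-8/11}\), the two theorems determine
the threshold for its random analogue.

\begin{corollary}\label{cor:threshold}
The ratio \(\ex(G^3_{n,p},C^3_4)/\bigl(p\binom n2\bigr)\) tends in
probability to \(1\) if \(p\gg n^{-5/8}\), and to infinity if
\(n^{-2}\ll p\ll n^{-5/8}\).
\end{corollary}

\subsection{Hypergraphs of girth five}\label{sec:intro-girth}

A \emph{Berge cycle} of length \(j\ge2\) is a set of \(j\) edges
\(e_1,\dots,e_j\) for which there are distinct vertices \(v_1,\dots,v_j\)
with \(v_i,v_{i+1}\in e_i\), indices being taken modulo \(j\). Let
\(\Bfour\) and \(\Bshort\) be the families of Berge cycles of length four
and of length at most four. A hypergraph has \emph{girth at least five} if
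it is \(\Bshort\)-free.

Spiro and Verstra\"ete~\cite{sv} studied \(\ex(G^r_{n,p},\Bshort)\). For
\(r=3\) and \(p\) not too small, they placed it between
\(p^{1/4}n^{3/2-o(1)}\) and \(p^{1/6}n^{3/2+o(1)}\), using a construction
of Lazebnik and Verstra\"ete~\cite{lv} for the lower bound. They
conjectured that the answer has the form \(p^\gamma n^{3/2+o(1)}\), with
\(\gamma\) depending only on \(r\), as long as this exceeds \(n^{4/3}\).
Nie~\cite{nie} proved an upper bound of this form with
\(\gamma=1/(3r-4)\). We show that this exponent is attained, so that it is
the only possible value of \(\gamma\).

\begin{theorem}\label{thm:girth}
Let \(r\ge3\) be fixed.
\begin{enumerate}
\item[(a)] For every \(p=p(n)\in(0,1]\), a.a.s.
\[
  \ex(G^r_{n,p},\Bfour)=O\bigl(p^{1/(3r-4)}n^{3/2}+n^{4/3}(\log n)^2\bigr).
\]
\item[(b)] If \(p=n^{-(3r-4)/8}\) or \(p=n^{-(3r-4)/10}\), then a.a.s.\
both \(\ex(G^r_{n,p},\Bshort)\) and \(\ex(G^r_{n,p},\Bfour)\) are
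\(\Theta(p^{1/(3r-4)}n^{3/2})\), that is, \(\Theta(n^{11/8})\) and
\(\Theta(n^{7/5})\) at the two densities respectively.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs}

For Theorem~\ref{thm:lower}, we construct a graph \(F\) with \(3q^6\)
vertices and \(\Omega(q^{10})\) triangles, in which every edge lies in at
most \(q\) triangles and at most \(q^2\) four-cycles. Its edges follow
lines of \(\FF_q^6\), whose directions are the columns of a parity-check
matrix of the kind introduced by Dumer~\cite{dumer}. We replace every
vertex of \(F\) by \(b\ge q^2\) copies, called \emph{partners}, and take
the triangles of the resulting graph as the host.

When the host is sampled with probability about \(1/(qb^2)\), a sampled
edge lies on average in about \(q^3/b\) four-cycles with two partners on a
diagonal, and in \(O(q^2/b)\) other four-cycles. We defer the former and
delete the latter, which leaves \(\Omega(q^9b)\) edges on \(n=3q^6b\)
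vertices. This beats \(n^{4/3}\) precisely when \(b\ll q^3\), which is
also when the deferred cycles outnumber the edges.

Blow-ups with a matching between any two classes were used by Morris and
Saxton~\cite{ms}, and for hypergraphs by Spiro and Verstra\"ete~\cite{sv}.
In those arguments the base has no short cycles, so nothing is active. Our
gain comes from allowing a base with both kinds of cycles, since such a
base can have \(q\) times as many triangles as edges.

The upper bounds follow Nie's division into large and small
codegrees~\cite{nie}, which builds on~\cite{bns,my1}. We avoid logarithmic
losses by working with random cycles instead of regularized subgraphs. To
reach the leading constant in Theorem~\ref{thm:upper}, we add an argument
based on the canonical Ramsey theorem, a tool used for related problems by
Kostochka, Mubayi and Verstra\"ete~\cite{kmv2}.

\section{Containers and deferred constraints}\label{sec:tools}

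We identify a hypergraph with its set of edges.

\subsection{The container lemma}

The following is the \(4\)-uniform case of~\cite[Proposition~3.1]{bms}.
That result allows multiple edges, so it may be stated in terms of a
random edge.

\begin{theorem}[Balogh, Morris and Samotij~\cite{bms}]\label{thm:containers}
For every \(\Lambda>0\) there is \(\delta\in(0,1)\) with the following
property. Let \(C\) be a finite set, let \(1\le m<|C|\), and let \(Z\) be
a random \(4\)-subset of \(C\) such that
\begin{equation}\label{eq:spread}
  \PP(\sigma\subseteq Z)\le\Lambda\,\frac{m^{|\sigma|-1}}{|C|^{|\sigma|}}
  \qquad\text{for every nonempty }\sigma\subseteq C.
\end{equation}
Then there are a family \(\mathcal S\) of subsets of \(C\) of size at most
\(4m\), and a set \(h(T)\subseteq C\) of size at most \((1-\delta)|C|\)
for each \(T\in\mathcal S\), such that every \(I\subseteq C\) containing
no possible value of \(Z\) satisfies \(T\subseteq I\subseteq T\cup h(T)\)
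for some \(T\in\mathcal S\).
\end{theorem}

\subsection{Deferral}

We use the terminology of~\cite{yang}. There the small parts are extracted
from the deferred configurations. For a lower bound we are free to choose
the parts first.

\begin{definition}
Let \(\mathcal H\) be a hypergraph with nonempty edges on a finite set
\(C\), and let \(\mathcal P\) be a family of subsets of \(C\), called
\emph{small parts}. An edge of \(\mathcal H\) is \emph{deferred} if it
contains two elements of one small part, and \emph{active} otherwise. The
active edges form the hypergraph \(\Hact\).
\end{definition}

The next theorem is an elementary counterpart of Yang's counting theorem.
Its hypothesis does not involve the number of deferred edges. Let \(C_p\)
contain each element of \(C\) independently with probability \(p\).

\begin{theorem}\label{thm:deferred}
Suppose that every \(x\in C\) satisfies
\begin{equation}\label{eq:deferred}
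  \sum_{P\in\mathcal P:\,x\in P}p|P|
  +\sum_{E\in\Hact:\,x\in E}p^{|E|-1}\le\frac12.
\end{equation}
Then, with probability at least \(1-8/(p|C|)\), the set \(C_p\) contains
an independent set of \(\mathcal H\) of size at least \(p|C|/4\).
\end{theorem}

\begin{proof}
Discard each element of \(C_p\) that shares a small part with another
element of \(C_p\), or that lies in an active edge contained in \(C_p\).
What remains contains no deferred edge and no active edge. Given that
\(x\in C_p\), the probability that \(x\) is discarded is at most \(1/2\),
by~\eqref{eq:deferred}. Hence the size \(X\) of a largest independent
subset of \(C_p\) satisfies \(\EE X\ge p|C|/2\).

Let \(X_x\) be the corresponding quantity for \(C_p\setminus\{x\}\). Then
\(X-X_x\in\{0,1\}\), and \(X-X_x=1\) only if \(x\) lies in every largest
independent subset of \(C_p\). The Efron--Stein inequality
(see~\cite[Chapter~3]{blm}) gives
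\(\operatorname{Var}X\le\EE\sum_x(X-X_x)^2\le\EE X\). By Chebyshev's
inequality, \(\PP(X<\EE X/2)\le4/\EE X\le8/(p|C|)\).
\end{proof}

\section{Subgraphs of girth five}\label{sec:lower}

This section contains the proofs of Theorem~\ref{thm:lower} and of the
lower bound in Theorem~\ref{thm:girth}(b). We fix \(r\ge3\), and implied
constants depend only on \(r\). Section~\ref{sec:lower-reduction} uses
Theorem~\ref{thm:deferred} to reduce both results to the existence of a
graph with many cliques and few short cycles
(Proposition~\ref{prop:base}). The graph is constructed in
Sections~\ref{sec:directions} and~\ref{sec:base}.

\subsection{Reduction to a base graph}\label{sec:lower-reduction}

\begin{lemma}\label{lem:blowup}
Let \(q\ge1\), and let \(F\) be a graph with \(N\) vertices and \(R\ge1\)
copies of \(K_r\), in which every edge lies in at most \(q\) triangles and
at most \(q^2\) four-cycles. Let \(b\ge q^2\) be an integer, let
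\(0<\varepsilon\le1/(6r^2)\), and put \(\mu=\varepsilon q^{2-r}bR\). If
\(n\ge Nb\) and \(p\ge\varepsilon q^{2-r}b^{1-r}\), then
\[
  \PP\bigl(\ex(G^r_{n,p},\Bshort)\ge\mu/4\bigr)\ge1-8/\mu.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take \(n=Nb\) and
\(p=\varepsilon q^{2-r}b^{1-r}\). Fix a map \(\pi\colon[n]\to V(F)\) all
of whose fibres have size \(b\). The host \(C\) consists of the \(r\)-sets
that \(\pi\) maps bijectively onto a copy of \(K_r\). Thus \(|C|=Rb^r\)
and \(p|C|=\mu\). An edge of \(F\) lies in at most \(q^{r-2}\) copies of
\(K_r\), so any two vertices lie in at most \(\Delta=(qb)^{r-2}\) members
of \(C\). Note that \(p\Delta=\varepsilon/b\).

Let \(\mathcal H\) be the hypergraph on \(C\) whose edges are the Berge
cycles of length two, three or four. For \(v\in[n]\) and each neighbour
\(u\) of \(\pi(v)\) in \(F\), define the small part
\[
  P(v,u)=\{e\in C:v\in e\text{ and }u\in\pi(e)\}.
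\]
Each member of \(C\) lies in at most \(r^2\) small parts, and each small
part has size at most \(b\Delta\). So the first sum
in~\eqref{eq:deferred} is at most \(r^2\varepsilon\).

Consider a Berge cycle in \(C\) with edges \(e_1,\dots,e_j\) and vertices
\(v_1,\dots,v_j\), where \(j\le4\). Consecutive vertices have adjacent
images in \(F\). If \(j=2\), or if \(j=4\) and \(\pi(v_1)=\pi(v_3)\), then
\(e_1\) and \(e_2\) both lie in \(P(v_2,\pi(v_1))\), so the cycle is
deferred. By symmetry, it is also deferred if \(j=4\) and
\(\pi(v_2)=\pi(v_4)\). Therefore, in an active cycle, \(j\in\{3,4\}\) and
\(\pi(v_1),\dots,\pi(v_j)\) form a cycle of length \(j\) in \(F\).

We count the active cycles of length \(j\) with a given edge \(e_1\).
There are at most \(r^2\) choices for \((v_1,v_2)\), at most \(q^{j-2}\)
for the cycle in \(F\), at most \(b^{j-2}\) for \(v_3,\dots,v_j\), and at
most \(\Delta^{j-1}\) for \(e_2,\dots,e_j\). Hence the second sum
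in~\eqref{eq:deferred} is at most
\[
  \sum_{j=3}^4r^2(qb)^{j-2}(p\Delta)^{j-1}
  =r^2\Bigl(\frac{\varepsilon^2q}{b}+\frac{\varepsilon^3q^2}{b}\Bigr)
  \le2r^2\varepsilon.
\]
Since \(3r^2\varepsilon\le1/2\), Theorem~\ref{thm:deferred} applies to
\(C_p=C\cap G^r_{n,p}\).
\end{proof}

The base graph we need is provided by the following proposition.

\begin{proposition}\label{prop:base}
Let \(k\in\{2,3\}\). For every sufficiently large prime
\(q\equiv1\pmod4\), there is a graph with \(rq^{2k+2}\) vertices and
\(\Omega(q^{3k+r+1})\) copies of \(K_r\), in which every edge lies in at
most \(q\) triangles and at most \(q^2\) four-cycles.
\end{proposition}

For this graph and any fixed \(\varepsilon\), the quantity \(\mu\) in
Lemma~\ref{lem:blowup} is \(\Omega(q^{3k+3}b)\). We also use that, for
large \(y\), there is a prime \(q\equiv1\pmod4\) between \(y\) and \(2y\).

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming
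Proposition~\ref{prop:base}]
Take \(r=3\) and \(k=2\). Let \(y=(pn^2)^{1/11}\), so that \(y\to\infty\)
and \(y^8\le n\). Choose a prime \(q\equiv1\pmod4\) with
\(y/4\le q\le y/2\), and let \(b=\lfloor n/(3q^6)\rfloor\). Since
\(n\ge256q^8\), we have \(b\ge n/(6q^6)\ge q^2\). Moreover,
\[
  pqb^2\ge\frac{pn^2}{36q^{11}}\ge\frac{2^{11}}{36}>1.
\]
Lemma~\ref{lem:blowup}, with \(\varepsilon=1/54\), a.a.s.\ gives a
subgraph of girth at least five whose number of edges is
\(\Omega(q^9b)=\Omega(ny^3)=\Omega(p^{3/11}n^{17/11})\).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:girth}(b)
assuming Proposition~\ref{prop:base}]
Here \(p=n^{-(3r-4)/(2k+4)}\) with \(k\in\{2,3\}\). Choose a prime
\(q\equiv1\pmod4\) with \(q=\Theta(n^{1/(2k+4)})\) and
\(rq^{2k+4}\le n\), and let \(b=q^2\). Then
\(q^{2-r}b^{1-r}=q^{4-3r}=\Theta(p)\), so Lemma~\ref{lem:blowup} applies
with a small constant \(\varepsilon\). It shows that a.a.s.
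\[
  \ex(G^r_{n,p},\Bfour)\ge\ex(G^r_{n,p},\Bshort)
  =\Omega(q^{3k+5})=\Omega\bigl(p^{1/(3r-4)}n^{3/2}\bigr).\qedhere
\]
\end{proof}

\subsection{A set of directions}\label{sec:directions}

Fix \(k\) and \(q\) as in Proposition~\ref{prop:base}. Since \(k\le3\),
there is an \(\FF_q\)-linear injection \(\FF_{q^k}\to\FF_{q^3}\). Let
\(\nu\colon\FF_{q^k}\to\FF_q\) be its composition with the norm from
\(\FF_{q^3}\) to \(\FF_q\). Then \(\nu\) is a cubic form over \(\FF_q\)
that vanishes only at \(0\). Consider the \(\FF_q\)-vector space
\(W=\FF_q\times\FF_{q^k}\times\FF_{q^k}\times\FF_q\), which has
\(q^{2k+2}\) elements, and put
\[
  \phi(x)=\bigl(1,x,x^2,\nu(x)\bigr)\in W\qquad(x\in\FF_{q^k}).
\]
The idea of appending a norm to the parity checks \(1,x,x^2\) is due to
Dumer~\cite{dumer}, and the reduction to points on a line in the next
proof follows Yekhanin and Dumer~\cite{yd}.

\begin{lemma}\label{lem:directions}
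The following hold.
\begin{enumerate}
\item[(a)] Any three distinct vectors \(\phi(x)\) are linearly independent
over \(\FF_q\).
\item[(b)] If \(x_1,\dots,x_4\in\FF_{q^k}\) are distinct and
\(\lambda_1,\dots,\lambda_4\) are nonzero squares of \(\FF_q\), then
\(\sum_i\lambda_i\phi(x_i)\ne0\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first three coordinates form a nonsingular Vandermonde matrix
over \(\FF_{q^k}\).

For (b), suppose that the sum vanishes, and let \(y_i=x_i-x_4\). The first
three coordinates give
\begin{equation}\label{eq:moments}
  \sum_{i=1}^4\lambda_i=0,\qquad
  \sum_{i=1}^3\lambda_iy_i=0,\qquad
  \sum_{i=1}^3\lambda_iy_i^2=0.
\end{equation}
Eliminating \(y_3\), we find that \(z=y_1/y_2\) satisfies
\[
  \lambda_1(\lambda_1+\lambda_3)z^2+2\lambda_1\lambda_2z
  +\lambda_2(\lambda_2+\lambda_3)=0.
\]
The coefficients lie in \(\FF_q\) and the middle one is nonzero. The
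discriminant is
\[
  -4\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2+\lambda_3)
  =4\lambda_1\lambda_2\lambda_3\lambda_4,
\]
which is a square in \(\FF_q\). So \(z\in\FF_q\), whether the equation is
linear or quadratic. By~\eqref{eq:moments}, also \(y_3/y_2\in\FF_q\).

We can therefore write \(x_i=x_4+t_iy_2\) with distinct
\(t_1,\dots,t_4\in\FF_q\), and~\eqref{eq:moments} says that
\(\sum_i\lambda_it_i^j=0\) for \(j=0,1,2\). The function
\(t\mapsto\nu(x_4+ty_2)\) is a cubic polynomial with leading coefficient
\(\nu(y_2)\ne0\), so the last coordinate gives \(\sum_i\lambda_it_i^3=0\).
These four equations form a Vandermonde system. Hence every \(\lambda_i\)
is zero, a contradiction.
\end{proof}

\subsection{The base graph}\label{sec:base}

We join points of \(W\) along lines in the directions \(\phi(x)\).
Lemma~\ref{lem:directions} will exclude all short cycles other than those
inside one line and parallelograms. To exclude the parallelograms, we
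label the steps.

Let \(Q\) be the set of nonzero squares of \(\FF_q\). Since
\(q\equiv1\pmod4\), we have \(Q=-Q\). A \emph{labelling} \(\chi\) assigns
to each \(\lambda\in Q\) an ordered pair \((i,j)\) of distinct elements of
\([r]\), in such a way that \(\chi(-\lambda)=(j,i)\). Call
\((t_1,\dots,t_r)\in\FF_q^r\) \emph{consistent} if \(t_j-t_i\in Q\) and
\(\chi(t_j-t_i)=(i,j)\) for all \(i\ne j\).

\begin{lemma}\label{lem:labelling}
Some labelling has \(\Omega(q^{r-1})\) consistent tuples with \(t_1=0\).
\end{lemma}

\begin{proof}
Colour each pair of elements of \(\FF_q\) according to whether its
difference is a square. By Ramsey's theorem every \(4^r\)-set contains a
monochromatic \(r\)-set, so there are \(\Omega(q^r)\) monochromatic
\(r\)-sets. Multiplication by a non-square exchanges the colours. Thus
\(\Omega(q^r)\) tuples have all their differences in \(Q\).

For all but \(O(q^{r-1})\) of these tuples, the \(\binom r2\) sets
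\(\{t_j-t_i,t_i-t_j\}\) are distinct. Label the sets
\(\{\lambda,-\lambda\}\subseteq Q\) independently and uniformly at random.
Each such tuple is then consistent with probability
\((r(r-1))^{-\binom r2}\), so some labelling has \(\Omega(q^r)\)
consistent tuples. The lemma follows because translates of consistent
tuples are consistent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Fix a labelling \(\chi\) as in Lemma~\ref{lem:labelling}. Let \(F\) be the
graph on \(W\times[r]\) that joins \((w,i)\) to \((w+\lambda\phi(x),j)\)
whenever \(x\in\FF_{q^k}\), \(\lambda\in Q\) and \(\chi(\lambda)=(i,j)\).
This relation is symmetric and has no loops. A step along an edge
determines its \emph{coefficient} \(\lambda\) and its \emph{direction}
\(x\). Conversely, the starting vertex, the coefficient and the direction
determine the step.

For \(w\in W\), \(x\in\FF_{q^k}\) and a consistent tuple with \(t_1=0\),
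the vertices \((w+t_i\phi(x),i)\) with \(i\in[r]\) form a copy of \(K_r\).
Different choices give different copies, so there are
\(\Omega(q^{2k+2}q^kq^{r-1})=\Omega(q^{3k+r+1})\) of them.

We claim that all edges of a triangle or a four-cycle of \(F\) have the
same direction. Let its vertices be \((w_a,i_a)\) in cyclic order, and let
the step from the \(a\)th vertex to the next have coefficient
\(\lambda_a\) and direction \(x_a\). Then
\[
  \sum_a\lambda_a\phi(x_a)=0\qquad\text{and}\qquad
  \chi(\lambda_a)=(i_a,i_{a+1}).
\]
By Lemma~\ref{lem:directions}(b), at most three directions occur. By
Lemma~\ref{lem:directions}(a), the coefficients belonging to each
direction sum to zero, so no direction occurs exactly once. This proves
the claim for triangles.

If a four-cycle has more than one direction, it follows that its steps
form two cancelling pairs. After a rotation, the first step is cancelled
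by the second or by the third. In the former case \(w_3=w_1\) and
\((i_2,i_3)=\chi(-\lambda_1)=(i_2,i_1)\), so the first and third vertices
coincide. In the latter case \((i_3,i_4)=\chi(-\lambda_1)=(i_2,i_1)\), so
\(i_3=i_2\), although \(\chi(\lambda_2)=(i_2,i_3)\) has distinct entries.
Both cases are impossible, and the claim follows.

A triangle through a given edge is therefore determined by one further
coefficient, and a four-cycle by two. This gives the bounds \(q\) and
\(q^2\).
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now prove Theorems~\ref{thm:upper} and~\ref{thm:girth}(a); the latter
also gives the upper bound in Theorem~\ref{thm:girth}(b). Fix \(r\) and
\(0<\varepsilon\le1\). All constants may depend on these two parameters,
and \(n\) is large. Section~\ref{sec:upper-reduction} reduces both
theorems to Proposition~\ref{prop:spread}, which finds a well spread
random cycle in every \(r\)-graph with enough edges. The proposition is
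proved in Sections~\ref{sec:core} and~\ref{sec:parts}.

\subsection{Reduction to spread cycles}\label{sec:upper-reduction}

A random set \(Z\) of four edges of an \(r\)-graph \(C\) is
\emph{\(m\)-spread} if it satisfies~\eqref{eq:spread} with a constant
\(\Lambda=\Lambda(r,\varepsilon)\).

\begin{proposition}\label{prop:spread}
For \(r\ge2\) there are constants \(A,L_0\ge2\) such that the following
holds. Let \(L_0\le L\le n^{1/6}\) and \(m=n^{3/2}/L\), and let \(C\) be
an \(r\)-graph on \([n]\) with \(|C|\ge AL^{3r-5}n^{3/2}\).
\begin{enumerate}
\item[(a)] There is an \(m\)-spread Berge four-cycle in \(C\).
\item[(b)] If \(r=3\) and \(|C|\ge(1+\varepsilon)\binom n2\), there is an
\(m\)-spread copy of \(C^3_4\) in \(C\).
\end{enumerate}
\end{proposition}

We treat the two forbidden families together. Given \(L\) and \(m\) as in
the proposition, let
\[
  M_0=
  \begin{cases}
    AL^{3r-5}n^{3/2}, & \mathcal F=\Bfour,\\
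    \max\bigl\{AL^4n^{3/2},(1+\varepsilon)\binom n2\bigr\},
      & \mathcal F=\{C^3_4\}.
  \end{cases}
\]

\begin{lemma}\label{lem:iteration}
There is a family \(\mathcal C\) of pairs \((S,C)\) of edge-disjoint
\(r\)-graphs on \([n]\), with \(|S|=O(m+n^{4/3}\log n)\) and
\(|C|\le M_0\), such that every \(\mathcal F\)-free \(r\)-graph \(I\) on
\([n]\) satisfies \(S\subseteq I\subseteq S\cup C\) for some
\((S,C)\in\mathcal C\). Moreover, for \(0<p\le1\),
\begin{equation}\label{eq:weight}
  \sum_{(S,C)\in\mathcal C}p^{|S|}\le
  \exp\Bigl(O\bigl(m\log(2+pM_0/m)+n^{4/3}(\log n)^2\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof assuming Proposition~\ref{prop:spread}]
Take \(\delta\) from Theorem~\ref{thm:containers}, let
\(\theta=(1-\delta)^{1/(3r-5)}\), and put
\[
  M_j=(1-\delta)^{-j}M_0,\qquad
  L_j=\min\{\theta^{-j}L,\,n^{1/6}\},\qquad
  m_j=\frac{n^{3/2}}{L_j}=\max\{\theta^jm,\,n^{4/3}\}.
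\]
Proposition~\ref{prop:spread} applies with \(L_j\) to every \(r\)-graph
with at least \(M_j\) edges. Choose \(J=O(\log n)\) with
\(M_J\ge\binom nr\), and start with the single pair
\((\varnothing,\binom{[n]}r)\).

We perform stages \(j=J-1,\dots,0\). Before stage \(j\), every pair has
\(|C|\le M_{j+1}\). We keep the pairs with \(|C|\le M_j\). To every other
pair we apply Theorem~\ref{thm:containers} with an \(m_j\)-spread member
of \(\mathcal F\) in \(C\), and we replace it by the pairs
\((S\cup T,h(T)\setminus T)\) with \(T\in\mathcal S\). If
\(S\subseteq I\subseteq S\cup C\) and \(I\) is \(\mathcal F\)-free, then
the theorem applied to \(I\cap C\) shows that one of the new pairs has the
same relation to \(I\). Let \(\mathcal C\) be the final family. Its
members satisfy \(|S|\le\sum_j4m_j=O(m+n^{4/3}\log n)\).

Writing \(s=4m_j\), stage \(j\) multiplies the sum of \(p^{|S|}\) by at
most
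\[
  \sum_{i\le s}\frac{(pM_{j+1})^i}{i!}
  \le\Bigl(1+\frac{pM_{j+1}}s\Bigr)^s\sum_{i\le s}\frac{s^i}{i!}
  \le e^s\Bigl(1+\frac{pM_{j+1}}s\Bigr)^s.
\]
If \(m_j=\theta^jm\), the logarithm of this factor is
\(O\bigl(\theta^jm(j+\log(2+pM_0/m))\bigr)\). Otherwise it is
\(O(n^{4/3}\log n)\). Summing over \(j\) gives~\eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:girth}(a)
assuming Proposition~\ref{prop:spread}]
Write \(G=G^r_{n,p}\), and let \(y>0\). Every \(\mathcal F\)-free subgraph
of \(G\) has at most \(y+O(m+n^{4/3}\log n)\) edges, unless some
\((S,C)\in\mathcal C\) has \(S\subseteq G\) and \(|C\cap G|\ge y\). Since
\(S\) and \(C\) are disjoint, this exception has probability at most
\begin{equation}\label{eq:union}
  \sum_{(S,C)\in\mathcal C}p^{|S|}\,\PP\bigl(|C\cap G|\ge y\bigr).
\end{equation}

First take \(\varepsilon=1\) and \(L=\min\{L_0p^{-1/(3r-4)},n^{1/6}\}\).
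Then \(m\le p^{1/(3r-4)}n^{3/2}+n^{4/3}\) and
\(pL^{3r-5}n^{3/2}=pL^{3r-4}m=O(m)\). So \(pM_0=O(m)\) for \(\Bfour\), and
\(pM_0=O(m+pn^2)\) for \(C^3_4\). Markov's inequality applied to
\(e^{|C\cap G|}\) gives \(\PP(|C\cap G|\ge y)\le e^{2pM_0-y}\).
By~\eqref{eq:weight}, the sum~\eqref{eq:union} is \(o(1)\) when \(y\) is a
large constant multiple of \(m+pM_0+n^{4/3}(\log n)^2\). This proves
Theorem~\ref{thm:girth}(a) and the first part of
Theorem~\ref{thm:upper}.

Now let \(\mathcal F=\{C^3_4\}\) and \(p\gg n^{-5/8}\), and let
\(\varepsilon\) be arbitrarily small. Choose \(L\) with
\(AL^4n^{3/2}=n^2/4\). Then \(M_0=(1+\varepsilon)\binom n2\) and
\(m=O(n^{11/8})=o(pn^2)\), so the right-hand side of~\eqref{eq:weight} is
\(e^{o(pn^2)}\). For \(y=(1+\varepsilon)pM_0\), Chernoff's inequality
gives \(\PP(|C\cap G|\ge y)\le e^{-\varepsilon^2pM_0/3}\),
and~\eqref{eq:union} is again \(o(1)\). Hence a.a.s.
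\[
  \ex(G,C^3_4)\le\bigl((1+\varepsilon)^2+o(1)\bigr)p\binom n2.
\]
A star contains no \(C^3_4\), and the star of \(G\) at a fixed vertex
a.a.s.\ has \((1+o(1))p\binom n2\) edges. This completes the proof.
\end{proof}

\subsection{Large codegrees}\label{sec:core}

When all nonzero codegrees are large, a spread cycle can be generated one
vertex at a time.

\begin{lemma}\label{lem:core}
Let \(r\ge3\) and \(D\ge16r^2\). Let \(C\) be a nonempty \(r\)-graph in
which every \((r-1)\)-set lies in no edge or in at least \(D\) edges. Then
there is a random copy \(Z\) of \(C^r_4\) in \(C\) such that every set
\(\sigma\) of \(j\ge1\) edges satisfies
\[
  \PP(\sigma\subseteq Z)=O\bigl(D^{-(j-1)(3r-4)/3}/|C|\bigr).
\]
\end{lemma}

\begin{proof}
We work with ordered edges. To \emph{refresh} a coordinate is to replace
its entry by a uniformly random vertex that completes the other \(r-1\)
entries to an edge. The transition matrix of this operation is symmetric.

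Let \(g_1=(v_1,v_3,v_2,\dots)\) be a uniformly random ordered edge, and
obtain \(g_2=(v_1,v_3,v_4,\dots)\) by refreshing its third coordinate. For
\(i=1,2\), obtain \(e_i\) from \(g_1\) by refreshing in turn the \(r-2\)
coordinates that do not hold \(v_i\) or \(v_{i+1}\). For \(i=3,4\), obtain
\(e_i\) from \(g_2\) in the same way, where \(v_5=v_1\). The edges
\(e_1,\dots,e_4\) involve \(4r-4\) random vertices, and they form a copy
of \(C^r_4\) if these vertices are distinct.

The ordered edges produced along the way are the nodes of a tree. Since
the transitions are symmetric, we get the same joint distribution by
choosing any one node uniformly at random and refreshing outwards from it.
If we start at \(e_i\), then each of the \(3r-4\) random vertices outside
\(e_i\) is created by its own refreshing step. It therefore takes any
given value with probability at most \(1/D\), conditional on all earlier
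steps.

In particular, any two of the \(4r-4\) vertices coincide with probability
at most \(1/D\), so all are distinct with probability at least
\(1-8r^2/D\ge1/2\). Let \(Z=\{e_1,\dots,e_4\}\), conditioned on this
event. There are \(O(1)\) ways to order the members of \(\sigma\) and
match them with \(j\) of the \(e_i\). Each way prescribes one ordered edge
and \(u\) further vertices, where \(u\ge(j-1)(r-1)\) for \(j\le3\) and
\(u=3r-4\) for \(j=4\). It thus has probability \(O(D^{-u}/|C|)\), and
\(u\ge(j-1)(3r-4)/3\) in all cases.
\end{proof}

\subsection{Small parts}\label{sec:parts}

The edges of small codegree will be divided into parts, from each of which
our cycle takes at most one edge. We need two ingredients. The first is
balanced supersaturation for four-cycles in graphs.

\begin{theorem}[Morris and Saxton~\cite{ms}]\label{thm:ms}
If \(L\) is at least a sufficiently large constant, then every graph with
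\(n\) vertices and \(Ln^{3/2}\) edges has a family of \(\Omega(L^4n^2)\)
four-cycles such that, for \(1\le j\le3\), any \(j\) edges lie in
\(O(L^{5-2j}n^{1/2})\) of them.
\end{theorem}

The second handles parts of bounded size.

\begin{lemma}\label{lem:canonical}
There is an integer \(t\) with the following property. Suppose that each
edge \(f\) of \(K_{t,t}\) is assigned two distinct vertices \(\alpha(f)\)
and \(\beta(f)\) outside \(V(K_{t,t})\). Then the triples
\(f\cup\{\alpha(f)\}\) and \(f\cup\{\beta(f)\}\) include a copy of
\(C^3_4\).
\end{lemma}

\begin{proof}
The bipartite canonical Ramsey theorem~\cite{rado} states that every
colouring of the edges of a sufficiently large complete bipartite graph
has a complete bipartite subgraph of any prescribed size on which it is
constant, injective, or an injective function of the endpoint on one fixed
side. Applying it to \(\alpha\) and then to \(\beta\), we find sides
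\(X=\{x_1,\dots,x_4\}\) and \(Y=\{y_1,\dots,y_4\}\) between which both
maps are of these types.

If one of the maps is injective, it extends any four-cycle to a copy of
\(C^3_4\). Otherwise, up to exchanging \(\alpha\) with \(\beta\) and \(X\)
with \(Y\), there are four cases. The table lists the side on which each
map depends, with a dash for a constant map, and a copy of \(C^3_4\).
\[
\begin{array}{cc|llll}
\alpha&\beta&\multicolumn{4}{c}{\text{triples}}\\ \hline
-&-&x_1y_1\alpha&x_1y_2\beta&x_2y_3\beta&x_2y_4\alpha\\
-&X&x_1y_1\alpha&x_1y_2\beta(x_1)&x_2y_2\beta(x_2)&x_2y_3\alpha\\
X&Y&x_1y_1\alpha(x_1)&x_1y_2\beta(y_2)&x_2y_2\alpha(x_2)&x_2y_1\beta(y_1)\\
X&X&x_1y_1\alpha(x_1)&x_1y_2\beta(x_1)&x_2y_2\beta(x_2)&x_2y_1\alpha(x_2)
\end{array}
\]
In the first three rows no value of \(\alpha\) equals a value of
\(\beta\), because \(\alpha(f)\ne\beta(f)\) for every \(f\). In the last
row we number \(X\) so that \(\alpha(x_2)\ne\beta(x_1)\) and
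\(\beta(x_2)\ne\alpha(x_1)\). This excludes at most two of the three
candidates for \(x_2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
We begin with an averaging remark. Let \(M\le|C|\), and suppose that every
subgraph of \(C\) with exactly \(M\) edges has an \(m\)-spread cycle. Then
so does \(C\), with the same constant, because a uniformly random such
subgraph contains \(\sigma\) with probability at most
\((M/|C|)^{|\sigma|}\).

We use induction on \(r\). For \(r=2\), the remark lets us assume that
\(|C|=Ln^{3/2}\). Choose \(Z\) uniformly from the family in
Theorem~\ref{thm:ms}. Since \(L\le n^{1/6}\), the bound in that theorem
also holds for \(j=4\). So any \(j\) edges lie in \(Z\) with probability
\(O(L^{1-2j}n^{-3/2})=O(m^{j-1}/|C|^j)\), as required.

Let \(r\ge3\). Let \(\eta=\varepsilon/6\) and \(A=2A'/\eta\), where \(A'\)
is the constant for \(r-1\), and take \(L_0\) large. By the remark, we may
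assume that
\[
  |C|=M:=AL^{3r-5}n^{3/2}.
\]
In part (b) we may also assume that \(M\ge(1+\varepsilon)\binom n2\).
Indeed, if this fails, we first increase \(L\) until equality holds. Then
\(L\le n^{1/8}\), and the conclusion has only become stronger.

Put \(D=L^3\). As long as some \((r-1)\)-set \(f\) lies in at least one
but fewer than \(D\) of the remaining edges, remove these edges and call
them the \emph{part} \(P_f\), with \emph{spine} \(f\). The parts are
disjoint and have distinct spines. Call the set of edges left at the end
the \emph{core}. If the core has at least \(\eta M\) edges, then
Lemma~\ref{lem:core} gives an \(m\)-spread copy of \(C^r_4\), since
\[
  D^{-(3r-4)/3}=L^{-(3r-4)}=Am/M.
\]
This proves both (a) and (b) in that case, so assume that the core has
fewer than \(\eta M\) edges.

Suppose that a family of parts contains at least \(\eta M\) edges in
total. Select each of its spines \(f\) independently with probability
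\(|P_f|/D\). By Chebyshev's inequality, with probability at least \(1/2\)
the number of selected spines is at least
\[
  \frac{\eta M}{2D}=A'L^{3(r-1)-5}n^{3/2}.
\]
Condition on this event. By induction, the selected spines contain an
\(m\)-spread Berge four-cycle \(Z'\). For distinct spines
\(f_1,\dots,f_j\), we then have
\begin{equation}\label{eq:spines}
  \PP(f_1,\dots,f_j\in Z')
  =O\Bigl(\frac{m^{j-1}}{(M/D)^j}\prod_{i=1}^j\frac{|P_{f_i}|}D\Bigr)
  =O\Bigl(\frac{m^{j-1}}{M^j}\prod_{i=1}^j|P_{f_i}|\Bigr).
\end{equation}

To prove (a), apply this to the family of all parts, and replace each
\(f\in Z'\) independently by a uniformly random member of \(P_f\). The
four edges obtained are distinct, so they form a Berge four-cycle. It is
\(m\)-spread by~\eqref{eq:spines}.

To prove (b), note that at most \(\binom n2\le M/(1+\varepsilon)
\le(1-3\eta)M\) edges lie in parts of size one. So at least \(\eta M\)
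edges lie in parts of size at least ten, or at least \(\eta M\) edges lie
in parts of size between two and nine.

In the first case, apply~\eqref{eq:spines} to the parts of size at least
ten. Now \(Z'\) is a four-cycle in a graph. Replace its edges \(f\) in
turn by a uniformly random member of \(P_f\) whose third vertex is neither
on \(Z'\) nor already used. At most five members of \(P_f\) are excluded,
so each member is chosen with conditional probability at most
\(2/|P_f|\). The result is a copy of \(C^3_4\), and it is \(m\)-spread
by~\eqref{eq:spines}.

In the second case, the spines of the parts of size between two and nine
form a graph with at least \(\eta M/9=\Omega(n^2)\) edges. In particular,
\(M=O(n^2)\). For each such spine \(f\), fix two members
\(f\cup\{\alpha(f)\}\) and \(f\cup\{\beta(f)\}\) of \(P_f\). Take \(t\)
from Lemma~\ref{lem:canonical}. By convexity, the graph has
\(\Omega(n^{2t})\) copies of \(K_{t,t}\). Only \(O(n^{2t-1})\) of them
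contain an edge \(f\) together with the vertex \(\alpha(f)\) or
\(\beta(f)\). Choose one of the other copies uniformly at random, and let
\(Z\) be a copy of \(C^3_4\) given by Lemma~\ref{lem:canonical}.

No two edges of \(Z\) share a pair of vertices. So if
\(\sigma\subseteq Z\) and \(|\sigma|=j\), then the spines of the parts
containing the members of \(\sigma\) are \(j\) distinct edges of the
chosen \(K_{t,t}\). For \(j=1,2,3,4\), they span at least \(2,3,4,4\)
vertices respectively, which is at least \(2+2(j-1)/3\). Since
\(m\ge n^{4/3}\) and \(M=O(n^2)\), we conclude that
\[
  \PP(\sigma\subseteq Z)=O\bigl(n^{-2-2(j-1)/3}\bigr)
  =O\bigl(m^{j-1}/M^j\bigr).\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:further}

\subsection{The remaining interval for four-cycles}

Our results do not determine the exponent of \(\ex(G^3_{n,p},C^3_4)\) for
\(p=n^{-a}\) with \(5/8<a<5/6\). There the upper bound is \(3/2-a/5\) and
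the lower bound is \(\max\{4/3,(17-3a)/11\}\). The two differ by at most
\(1/90\).

By Lemma~\ref{lem:blowup} with \(b=q^2\), the upper bound would be the
truth if, for all \(N^{1/6}<q<N^{1/4}\), there were a graph with \(N\)
vertices and \(qN^{3/2-o(1)}\) triangles in which every edge lies in at
most \(q\) triangles and at most \(q^2\) four-cycles.
Proposition~\ref{prop:base} provides such graphs for \(q=\Theta(N^{1/6})\)
and \(q=\Theta(N^{1/8})\). Graphs of this kind for all \(q\le N^{1/4}\)
would also prove the conjecture of Spiro and Verstra\"ete for \(3\)-graphs
of girth five.

\subsection{Longer cycles}

We do not know whether~\eqref{eq:conjecture} holds for \(r=3\) and
\(\ell\ge3\). The labelling in Section~\ref{sec:base} removes
parallelograms, but our base graph still has many hexagons in which
opposite steps cancel. A counterexample for longer cycles along these
lines would need a different base.

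\section*{AI disclosure}

This paper, including its proofs, was written by Claude, an AI model.

\end{document}
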